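\documentclass[12pt,a4paper]{article}

\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{On Diophantine graphs with many edges: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a Diophantine graph, two positive integers $a,b$ are adjacent when $ab+1$ is a square.
Batta, Hajdu and Pongr\'acz used the Sathe--Selberg theorem to show that such a graph on $n$ vertices can have more than $n(\log n)^{2\log 2-\varepsilon}$ edges.
We give a short, self-contained proof, which works for every large $n$ and needs no result on the distribution of primes or of prime factors.
We also give a short proof of their extension theorem, without finiteness theorems for integral points on curves.
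\end{abstract}

\section{Introduction}

Two distinct positive integers $a,b$ form a Diophantine pair if $ab+1$ is a square, and a Diophantine tuple is a set in which any two elements form such a pair.
The classical example is Fermat's $\{1,3,8,120\}$.
After work of Dujella \cite{Duj04} and others, He, Togb\'e and Ziegler \cite{HTZ19} proved that no Diophantine tuple has five elements.

One may also ask how the Diophantine pairs can be arranged in an arbitrary finite set $V$ of positive integers.
Following Batta, Hajdu and Pongr\'acz \cite{BHP}, we write $D(V)$ for the graph on $V$ having these pairs as its edges, and call it a Diophantine graph.
Its number of edges is denoted by $e(D(V))$.
Bugeaud and Gyarmati \cite{BGy04} showed that $e(D(V))\leq 0.4|V|^2$, and the constant was lowered to $3/8$ in \cite{BHP}.
For recent work on the related bipartite problems, see Croot and Yip \cite{CY} and Tsang and Yip \cite{TY}.
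In the other direction, Dujella \cite{Duj08} proved that $V_N:=\{1,\dots,N\}$ contains asymptotically $\frac{6}{\pi^2}N\log N$ Diophantine pairs.
The main quantitative result of \cite{BHP} is that suitable $n$-element sets do better than intervals: they contain more than $n(\log n)^{2\log 2-\varepsilon}$ pairs.

Our main purpose is to give a simple proof of this result.
The original proof, which is the only one we know of, divides $V_N$ into classes according to both the size of an integer and the number of its prime factors.
Classes are then removed in stages, and the loss is estimated by a theorem of Sathe \cite{Sat53} and Selberg \cite{Sel54} together with Stirling's formula.
We keep the idea from \cite{BHP} of discarding vertices of small degree from $D(V_N)$.
The new observation is that one never needs to know which vertices these are, or to count integers with a given number of prime factors.
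It is enough to bound the single sum $\sum_a(\deg a)^\theta$ for some $\theta$ slightly below $1$, and an Euler product does this in a few lines.
The exponent $2\log 2$ then appears as the derivative of $2^\theta$ at $\theta=1$.

We also simplify the proof of the extension theorem of \cite{BHP}, on adding a vertex with at most two prescribed neighbors.
The original argument has three separate cases, the last of which uses Baker's theorems \cite{Baker68,Baker69} on elliptic and hyperelliptic equations.
We treat all cases at once, using only Pell's equation and an elementary gap principle.
The results of \cite{BHP} on upper bounds and chromatic numbers are not considered here.

The two theorems are stated in Section \ref{sec:main}.
They are proved, independently of each other, in Sections \ref{sec:edges} and \ref{sec:ext}.
Section \ref{sec:rem} contains a refinement and a question.

\section{Main results}\label{sec:main}

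\subsection{The number of edges}

The following is Theorem 2.3 of \cite{BHP} in a slightly stronger form: there it is stated for infinitely many $n$.

\begin{theorem}\label{thm:edges}
Let $\varepsilon>0$. For every sufficiently large $n$ there is a set $V$ of $n$ positive integers with
$$
e(D(V))>n(\log n)^{2\log 2-\varepsilon}.
$$
\end{theorem}

As $V$ we shall simply take the $n$ vertices of largest degree in $D(V_N)$, for a suitable $N$.

\subsection{Extendability}

The next statement is Theorem 2.1 of \cite{BHP}, whose three parts are the cases $|U|=0,1,2$.

\begin{theorem}\label{thm:ext}
Let $V$ be a finite set of positive integers, and let $U\subseteq V$ with $|U|\leq 2$.
If $|U|=2$, assume that the two elements of $U$ have different square-free parts.
Then there are infinitely many positive integers $w$ such that no element of $V$ has the same square-free part as $w$, and the set of neighbors of $w$ in $D(V\cup\{w\})$ is exactly $U$.
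\end{theorem}

\section{Proof of the lower bound for the number of edges}\label{sec:edges}

Let $N\geq 3$, put $E:=e(D(V_N))$, and write $\deg a$ for the degree of $a$ in $D(V_N)$.
Let $\omega(a)$ be the number of primes dividing $a$.
In this section $d$ always runs over \emph{square-free} positive integers, so that
\begin{equation}\label{eq:div}
(1+y)^{\omega(a)}=\sum_{d\mid a}y^{\omega(d)}.
\end{equation}
The notation $f\ll g$ means that $f\leq Cg$ with an absolute constant $C$.

The two estimates in our first lemma are known.
The first is a weak form of Dujella's formula \cite{Duj08}, and the second is Lemma 4.2 of \cite{BHP} up to the constant.
We include the counting argument behind them.

\begin{lemma}\label{lem:count}
We have $E\geq\frac18N\log N-N$, and $\deg a\leq 4\cdot 2^{\omega(a)}\sqrt{N/a}$ for all $a\in V_N$.
\end{lemma}

\begin{proof}
Let $S(a)$ count the residues $r$ modulo $a$ with $r^2\equiv 1\pmod a$.
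It equals $2$ for odd prime powers, and $1$, $2$ or $4$ for powers of two.
Hence $2^{\omega(a)-1}\leq S(a)\leq 2^{\omega(a)+1}$ by the Chinese Remainder Theorem.
The positive integers $b$ for which $ab+1$ is a square are the numbers $b=(r^2-1)/a$ with $r\geq 2$ and $r^2\equiv 1\pmod a$.

If $b\leq N$, then $2\leq r\leq 1+\sqrt{aN}$.
This range is covered by $\lceil\sqrt{N/a}\,\rceil\leq 2\sqrt{N/a}$ complete residue systems modulo $a$, which gives the bound for $\deg a$.

Further, $b<a$ holds exactly when $r\leq a$, so $a$ has $S(a)-1$ neighbors smaller than itself.
By \eqref{eq:div} with $y=1$,
$$
E+N=\sum_{a\leq N}S(a)\geq\frac12\sum_{a\leq N}2^{\omega(a)}
=\frac12\sum_{d\leq N}\left\lfloor\frac Nd\right\rfloor\geq\frac N4\sum_{d\leq N}\frac1d .
$$
Every positive integer has the form $dm^2$, and $\sum_{m\geq1} m^{-2}<2$.
Thus $2\sum_{d\leq N}1/d\geq\sum_{a\leq N}1/a\geq\log N$, and the bound for $E$ follows.
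\end{proof}

Next we bound a fractional moment of the degrees.
The passage to an Euler product is the standard device known as Rankin's trick; see \cite{HT} for many estimates of this kind.

\begin{lemma}\label{lem:moment}
For $0<\theta<1$ we have
$$
\sum_{a\leq N}(\deg a)^\theta\ll N(\log N)^{2^\theta-1}.
$$
\end{lemma}

\begin{proof}
Put $y:=2^\theta-1\in(0,1)$.
As $4\sqrt{N/a}\geq1$, Lemma \ref{lem:count} gives $(\deg a)^\theta\leq 4(1+y)^{\omega(a)}\sqrt{N/a}$.
Using \eqref{eq:div} and $\sum_{m\leq x}m^{-1/2}\leq 2\sqrt x$, we get
$$
\sum_{a\leq N}(\deg a)^\theta\leq 4\sum_{d\leq N}y^{\omega(d)}\sum_{m\leq N/d}\sqrt{\frac{N}{dm}}
\leq 8N\sum_{d\leq N}\frac{y^{\omega(d)}}{d}.
$$
Let $s:=1+1/\log N$, so that $d^s\leq 3d$ for $d\leq N$.
Since $1+yx\leq\exp(yx)\leq(1-x)^{-y}$ for $0\leq x<1$, we have
$$
\sum_{d\leq N}\frac{y^{\omega(d)}}{d}\leq 3\prod_{p\text{ prime}}(1+yp^{-s})
\leq 3\prod_{p\text{ prime}}(1-p^{-s})^{-y}=3\zeta(s)^y.
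$$
Finally, $\zeta(s)\leq 1+1/(s-1)\leq 2\log N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edges}]
Fix $\gamma>0$ with $2\log 2-\varepsilon<1+\gamma<2\log 2$.
For large $n$, put $N:=\lceil n(\log n)^\gamma\rceil$, and let $V$ consist of the $n$ vertices of largest degree in $D(V_N)$, ties being broken arbitrarily.

The degrees add up to $2E$, so every vertex outside $V$ has degree at most $2E/n$.
Hence, for any $0<\theta<1$, the number of lost edges satisfies
$$
E-e(D(V))\leq\sum_{a\in V_N\setminus V}\deg a\leq\left(\frac{2E}{n}\right)^{1-\theta}\sum_{a\leq N}(\deg a)^\theta .
$$
We divide by $E$ and apply Lemma \ref{lem:moment}.
Since $E\gg N\log N$ by Lemma \ref{lem:count}, and $N/n\ll(\log N)^\gamma$, this gives
\begin{equation}\label{eq:loss}
1-\frac{e(D(V))}{E}\ll\frac{N(\log N)^{2^\theta-1}}{n^{1-\theta}(N\log N)^\theta}\ll(\log N)^{f(\theta)},
\end{equation}
where
$$
f(\theta):=2^\theta-1-\theta+\gamma(1-\theta).
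$$
Now $f(1)=0$ and $f'(1)=2\log 2-1-\gamma>0$, so we can fix $\theta\in(0,1)$ with $f(\theta)<0$.
Then the right-hand side of \eqref{eq:loss} tends to zero, and for large $n$ we obtain
$$
e(D(V))\geq E/2\gg N\log N\geq n(\log n)^{1+\gamma}.
$$
As $1+\gamma>2\log 2-\varepsilon$, the theorem follows.
\end{proof}

\section{Proof of the result on extensions}\label{sec:ext}

Pell's equation provides a sequence of common neighbors of two vertices, in which the ratio of consecutive terms is bounded.
The next lemma shows that terms satisfying a third condition must lie much further apart.
Gap principles are a familiar tool in this subject; see Bennett \cite{Ben98} and Gyarmati \cite{Gy01}, and also \cite{TY}.
We need only a weak one, which can be proved directly.

\begin{lemma}\label{lem:gap}
Let $L_i(X)=a_iX+b_i$ $(i=1,2,3)$ be pairwise non-proportional polynomials with integers $a_i\geq1$, $b_i\geq 0$, and let $K>1$.
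Then there are only finitely many pairs of positive integers $w<w'\leq Kw$ for which all six numbers $L_i(w)$, $L_i(w')$ are squares.
\end{lemma}

\begin{proof}
Given such a pair, write $L_i(w)=x_i^2$ and $L_i(w')=y_i^2$ with integers $x_i,y_i\geq\sqrt w$.
For $i\neq j$,
$$
x_iy_j-x_jy_i=\frac{(a_jb_i-a_ib_j)(w'-w)}{x_iy_j+x_jy_i}
$$
is a nonzero integer of absolute value at most $K|a_jb_i-a_ib_j|$.
So the cross product
$$
(\lambda_1,\lambda_2,\lambda_3):=(x_1,x_2,x_3)\times(y_1,y_2,y_3)
$$
has nonzero coordinates and belongs to a fixed finite set.
It satisfies $\lambda_1x_1+\lambda_2x_2=-\lambda_3x_3$, and squaring twice yields
$$
4\lambda_1^2\lambda_2^2L_1(w)L_2(w)=\bigl(\lambda_3^2L_3(w)-\lambda_1^2L_1(w)-\lambda_2^2L_2(w)\bigr)^2.
$$
For fixed $\lambda_1,\lambda_2,\lambda_3$ this is not an identity in $w$, because the left-hand side has two simple roots.
Hence there are finitely many possibilities for $w$, and then also for $w'$.
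\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
If $|U|<2$, add to both $U$ and $V$ the same $2-|U|$ distinct primes, none of which divides an element of $V$.
The assertion for the enlarged sets implies the original one.
So we may assume that $U=\{a,b\}$, where $ab$ is not a square.

As in \cite{BHP}, we use the classical construction of common neighbors.
Pell's equation $s^2-abt^2=1$ has a solution $(s_1,t_1)$ in positive integers, and with $\alpha:=s_1+t_1\sqrt{ab}$, further solutions are given by $s_k+t_k\sqrt{ab}=\alpha^k$ $(k\geq1)$.
The numbers $w_k:=2s_kt_k+(a+b)t_k^2$ satisfy
$$
aw_k+1=(s_k+at_k)^2,\qquad bw_k+1=(s_k+bt_k)^2.
$$
They are strictly increasing, and $w_k/\alpha^{2k}$ has a positive limit.
Thus there is a $C>1$ such that $w_{k+1}\leq Cw_k$ for all $k$.

The number $w_k$ has all the required properties unless $L(w_k)$ is a square for one of the $m:=2|V|-2$ polynomials
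$$
L(X)=cX+1\quad(c\in V\setminus U),\qquad L(X)=cX\quad(c\in V).
$$
Suppose that this happens for all large $k$.
Then among any $m+1$ consecutive terms far enough along the sequence, two share the same $L$, and their ratio is at most $C^m$.
Hence for some $L$ there are infinitely many pairs of terms $w<w'\leq C^mw$ such that $L(w)$ and $L(w')$ are squares.
This contradicts Lemma \ref{lem:gap}, applied to $aX+1$, $bX+1$ and $L(X)$.
So infinitely many of the $w_k$ are as required.
\end{proof}

\section{Remarks and open problems}\label{sec:rem}

\noindent{\bf A remark about the size of $\varepsilon$.}
The implied constants in \eqref{eq:loss} do not depend on $\theta$ or $\gamma$, so these parameters may vary with $n$.
Put $\eta:=(\log\log n)^{-1/2}$, $\theta:=1-\eta$ and $\gamma:=2\log 2-1-A\eta$, where $A>1$ is a constant and $n$ is large.
From $2^{1-\eta}\leq 2-2\eta\log 2+\eta^2$ we get $f(\theta)\leq(1-A)\eta^2$, and so $(\log N)^{f(\theta)}\leq\exp(1-A)$.
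If $A$ is a sufficiently large absolute constant, then at least half of the edges survive.
Consequently, for all large $n$,
$$
\max_{|V|=n}e(D(V))\gg n(\log n)^{2\log 2}\exp\bigl(-A\sqrt{\log\log n}\bigr).
$$

\vskip.2cm

\noindent{\bf A remark about the exponent.}
The set $V$ in the proof of Theorem \ref{thm:edges} retains almost all edges of $D(V_N)$.
A set with many Diophantine pairs need not arise in this way, and we do not claim that $2\log 2$ is the best exponent.

\begin{problem}
Is there a constant $c$ such that $e(D(V))\leq n(\log n)^c$ for every set $V$ of $n\geq3$ positive integers?
\end{problem}

\end{document}
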